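\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Quasilinear systems with several Jordan blocks and the multicomponent mKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider integrable quasilinear systems with $N$ Jordan blocks of arbitrary sizes and distinct eigenvalues. If the multiple eigenvalues are genuinely nonlinear, we prove that these systems are exactly those given by Miwa shifts of eigenfunctions of the $N$-component modified KP hierarchy. Without the nonlinearity assumption, every such system is a limit of systems of mKP type, and also a confluence of diagonal semi-Hamiltonian systems.
\end{abstract}

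\tableofcontents

\section{Introduction}

Integrable quasilinear systems $R_t=V(R)R_x$ are known to be governed by soliton hierarchies in two extreme cases. If $V$ is diagonal with distinct eigenvalues, the characteristic speeds are ratios of two solutions of the linear problem for the $n$-wave system \cite{Tsarev}. If $V$ is a single Toeplitz block of size $n$, Xue and Ferapontov \cite{XF} discovered a parametrisation by the modified KP (mKP) hierarchy. They derived it for $n=2,3$, gave the answer for $n=4$, and stated a recurrence for general $n$ without proof.

Here we treat any number of blocks of any sizes:
\begin{equation}\label{J}
R^\alpha_t=\lambda_\alpha(P_\alpha)R^\alpha_x,\qquad \lambda_\alpha(z)=\sum_{i=0}^{n_\alpha-1}\lambda^i_\alpha z^i,\qquad \alpha=1,\dots,N.
\end{equation}
In this formula $R^\alpha=(R^{\alpha1},\dots,R^{\alpha n_\alpha})^T$, the matrix $P_\alpha$ is the nilpotent upper-triangular Jordan block of size $n_\alpha$, and the coefficients $\lambda^i_\alpha$ depend on all $n=n_1+\dots+n_N$ variables. We write $\partial_{\alpha k}=\partial/\partial R^{\alpha k}$ and work locally, with analytic functions over $\K=\mathbb R$ or $\mathbb C$. System (\ref{J}) will be called

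\noindent (a) {\it regular} if the eigenvalues $\lambda^0_\alpha$ are distinct, and $\lambda^1_\alpha\ne0$ whenever $n_\alpha\ge2$;

\noindent (b) {\it integrable} if it has $n$ commuting flows of hydrodynamic type whose matrices are linearly independent at each point;

\noindent (c) {\it nondegenerate} if $\partial_{\alpha1}\lambda^0_\alpha\ne0$ whenever $n_\alpha\ge2$, that is, if the multiple eigenvalues are genuinely nonlinear.

Systems with several blocks arise from confluent Lauricella functions \cite{KK} and from the kinetic equation for soliton gas \cite{FP}. Lorenzoni, Perletti and van Gemst expressed their integrability as a curvature condition and extended the hodograph method to them \cite{LPG1,LPG2}. Arsie and Lorenzoni proved that the commuting flows are complete in the analytic case \cite{AL1}. They also showed that the Haantjes tensor vanishes for any family of $n$ independent, mutually commuting flows, provided that some constant linear combination of the matrices has one Jordan block per eigenvalue \cite{AL2}. By a theorem of Bolsinov, Konyaev and Matveev \cite{BKM}, such a combination takes form (\ref{J}) wherever its eigenvalues are real and its Jordan type is locally constant. These results give the general form of the systems and a test for integrability. Our aim is to solve the integrability conditions.

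To state the result, introduce times $R^{\alpha k}$ for all $k\ge1$ and set $\partial=\sum_\alpha\partial_{\alpha1}$. Let $E_\alpha$ be the diagonal $N\times N$ matrix units and $\one=(1,\dots,1)^T$. By a solution of the {\it $N$-component mKP hierarchy} we mean a matrix operator $K=K_0+K_1\partial^{-1}+\dots$, with $K_0$ diagonal and invertible, such that
\begin{equation}\label{mKP}
\partial_{\alpha k}K+KE_\alpha\partial^k=B_{\alpha k}K,\qquad B_{\alpha k}\one=0,
\end{equation}
where the $B_{\alpha k}$ are differential operators in $\partial$. An {\it eigenfunction} is a solution $\psi=(\psi_1,\dots,\psi_N)^T$ of the Lax equations
\begin{equation}\label{Lax}
\partial_{\alpha k}\psi=B_{\alpha k}\psi .
\end{equation}
Equivalently, $W=K_0^{-1}K$ solves the Sato equations $\partial_{\alpha k}W=-(WE_\alpha\partial^kW^{-1})_-W$ of the $N$-component KP hierarchy \cite{DJKM,KL}, and $\psi_\alpha=\Phi_\alpha/H_\alpha$, where $H=K_0^{-1}\one$ and $\Phi=K_0^{-1}\psi$ are KP eigenfunctions. The dependence on the times with $k>n_\alpha$ is formal, and these times are set to zero in (\ref{J}). The Miwa shift $R+[z]_\alpha$ adds $z^k/k$ to $R^{\alpha k}$ for every $k$.

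\medskip
\noindent{\bf Theorem 1.} {\it A regular system (\ref{J}) is integrable and nondegenerate if and only if, after a change of variables preserving form (\ref{J}),
\begin{equation}\label{main}
\lambda_\alpha(z)=\psi_\alpha(R+[z]_\alpha)\mod z^{n_\alpha},\qquad \alpha=1,\dots,N,
\end{equation}
where $\psi$ is an eigenfunction of the $N$-component mKP hierarchy. Its commuting flows are exactly those given by (\ref{main}) with the same $K$ and an arbitrary eigenfunction. The map $\phi\mapsto(\partial_{11}\phi,\dots,\partial_{N1}\phi)$ identifies its conserved densities $\phi(R)$, modulo constants, with the solutions of the adjoint Lax equations.}
\medskip

The first entries of a block are therefore
$$
\lambda^0_\alpha=\psi_\alpha,\qquad \lambda^1_\alpha=\partial_{\alpha1}\psi_\alpha,\qquad
\lambda^2_\alpha=\tfrac12(\partial_{\alpha1}^2+\partial_{\alpha2})\psi_\alpha,
$$
$$
\lambda^3_\alpha=\left(\tfrac16\partial_{\alpha1}^3+\tfrac12\partial_{\alpha1}\partial_{\alpha2}+\tfrac13\partial_{\alpha3}\right)\psi_\alpha .
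$$
When all $n_\alpha=1$ this is the description of \cite{Tsarev}. When $N=1$ and $n\le4$ it is that of \cite{XF}.

Theorem 1 is proved in section \ref{sec:J}. Linearly degenerate blocks cannot have form (\ref{main}), and we do not obtain a closed formula for them. In section \ref{sec:deg} we parametrise all integrable hierarchies of a given Jordan type by $n(n-1)$ functions of two variables, and deduce the following.

\medskip
\noindent{\bf Theorem 2.} {\it Every regular integrable system (\ref{J}), degenerate or not, is the member $\delta=0$ of two families of integrable systems, analytic in $(R,\delta)$ near a given point $(R_0,0)$, such that for small $\delta\ne0$:

\noindent (i) the members of the first family have the same Jordan type and are nondegenerate at $R_0$, so that Theorem 1 applies to them;

\noindent (ii) the members of the second family are diagonalisable and semi-Hamiltonian, with distinct characteristic speeds.

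\noindent Every commuting flow extends analytically to both families.}
\medskip

For systems of Lauricella type, a confluence as in (ii) was carried out in \cite{KK}.

\section{Quasilinear systems with several Jordan blocks}\label{sec:J}

\subsection{Commuting flows}\label{sec:comm}

Consider the algebra $A=\bigoplus A_\alpha$, where $A_\alpha=\K[z]/(z^{n_\alpha})$, with unit $e=\sum e_\alpha$. The components $a_\alpha(z)$ of $a\in A$ are written as polynomials of degree less than $n_\alpha$, and a prime denotes $d/dz$. We identify $a$ with the operator of multiplication by $a$. For an operator $X$ on $A$, we write $X(a)$ for its value and $Xa$ for the composition. Setting $r_\alpha(z)=\sum_kR^{\alpha k}z^{n_\alpha-k}$ turns (\ref{J}) into
$$
r_t=\lambda r_x,\qquad r,\lambda\in A.
$$
Let $\partial_a$ be the derivative along $a\in A$, so that $\partial_{\alpha k}$ corresponds to $a=z^{n_\alpha-k}e_\alpha$. Let $d\lambda$ be the operator $a\mapsto\partial_a\lambda$. Regularity means that $\lambda$ generates $A$. We will repeatedly use the fact that an operator commuting with a generator of $A$ belongs to $A$.

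The matrix of a commuting flow commutes with $\lambda$, so the flow is $r_y=\mu r_x$ with $\mu\in A$. Then
$$
r_{ty}-r_{yt}=r_x\cdot\big([d\lambda,\mu]-[d\mu,\lambda]\big)(r_x).
$$
Since invertible elements are dense in $A$, the commutativity condition is
\begin{equation}\label{comm}
[d\mu,\lambda]=[d\lambda,\mu].
\end{equation}
In terms of $D_\beta(w)=\sum_kw^{k-1}\partial_{\beta k}$ it reads, modulo $z^{n_\alpha}$ and $w^{n_\beta}$,
\begin{equation}\label{comm2}
\big(\lambda_\beta(w)-\lambda_\alpha(z)\big)D_\beta(w)\mu_\alpha(z)=\big(\mu_\beta(w)-\mu_\alpha(z)\big)D_\beta(w)\lambda_\alpha(z).
\end{equation}

We call a linear map $a\mapsto\Gamma_a\in\mathrm{End}\,A$ a {\it cocycle} if
\begin{equation}\label{coc}
[\Gamma_a,b]=[\Gamma_b,a],\qquad \Gamma_a(e)=0 .
\end{equation}
Evaluation on $e$ gives $\Gamma_a(b)=\Gamma_b(a)$. For any generator $Z$ and any operator $U$, the equations
\begin{equation}\label{ZU}
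[\Gamma_a,Z]=[U,a],\qquad \Gamma_a(e)=0
\end{equation}
have a unique solution, and it is a cocycle. Indeed, write $a=f(Z)$ with $f$ a polynomial, and expand $f(Z+\epsilon U)=a+\epsilon U_a+\dots$. Subtracting the element $U_a(e)\in A$ from $U_a$ gives $\Gamma_a$, because polynomials in $Z+\epsilon U$ commute. Two solutions differ by an element of $A$ which annihilates $e$, so they coincide. This construction also shows that
\begin{equation}\label{Leib}
\Gamma_{ab}-\Gamma_ab-a\Gamma_b\in A .
\end{equation}

The cocycle of system (\ref{J}) is defined pointwise by $Z=\lambda$, $U=d\lambda$. Up to sign, its components are the Christoffel symbols of the connection introduced in \cite{LPG1}. Condition (\ref{comm}) says that $d\mu-\Gamma_\mu\in A$, and evaluation on $e$ identifies this element as $\partial_e\mu$. Thus commuting flows are the solutions of
\begin{equation}\label{L}
L_a\mu=0,\qquad L_a=\partial_a-a\partial_e-\Gamma_a,\qquad a\in A\ \text{constant}.
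\end{equation}
By (\ref{coc}), any two solutions commute with each other, and the commutators of the $L_a$ have order zero:
\begin{equation}\label{G}
G_{ab}\equiv[L_a,L_b]=(\partial_b-b\partial_e)\Gamma_a-(\partial_a-a\partial_e)\Gamma_b+[\Gamma_a,\Gamma_b].
\end{equation}
They annihilate every solution, so integrability implies $G_{ab}=0$. Conversely, if $G_{ab}=0$, successive applications of the Cauchy--Kovalevskaya theorem solve (\ref{L}) with arbitrary data on a line parallel to $e$; see also \cite{AL1}. Hence integrability is equivalent to $G_{ab}=0$.

\subsection{Form-invariance}\label{sec:form}

Fix a block of size $\nu=n_\alpha\ge2$ and define $m=m_\alpha(z)$, modulo $z^{\nu-1}$, by
$$
D_\alpha(z)\lambda_\alpha(z)=m(z)\lambda'_\alpha(z)\mod z^{\nu-1}.
$$
Its constant term is $\partial_{\alpha1}\lambda^0_\alpha/\lambda^1_\alpha$, so nondegeneracy means that every $m_\alpha$ is invertible. An equivalent definition is
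\begin{equation}\label{tr}
\tr(c\,d\lambda)=\res_{z=0}z^{-\nu}m\,c\,\lambda'_\alpha\,dz\qquad\text{for all } c\in zA_\alpha .
\end{equation}
We will find the form of $m$ for an integrable system, and then normalise it.

\subsubsection{Consequences of integrability}

Put $\tau(a,c)=\tr(c\Gamma_a)$ for $c\in zA_\alpha$. Nilpotent operators are traceless, so (\ref{Leib}) gives $\tau(ab,c)=\tau(a,bc)+\tau(b,ac)$. Consequently $\tau(a,c)=\tau(ze_\alpha,a'_\alpha c)$. Taking $a=\lambda$ and comparing with (\ref{tr}), we get
\begin{equation}\label{tau}
\tr(c\Gamma_a)=\res_{z=0}z^{-\nu}m\,c\,a'_\alpha\,dz .
\end{equation}
The trilinear form $\tr(c[\Gamma_a,\Gamma_b])=\tr([c,\Gamma_a]\Gamma_b)$ on $A$ is skew in $a,b$ and, by (\ref{coc}), symmetric in $a,c$. It therefore vanishes. The equations $\tr(cG_{ab})=0$ with $b=ze_\alpha$ now become
\begin{equation}\label{meq}
\partial_am=a_\alpha\,\partial_em+a'_\alpha\,(\partial_{ze_\alpha}m-z\partial_em)\mod z^{\nu-1}.
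\end{equation}
For any function $M(z,q,p)$, this linear system has the solution
\begin{equation}\label{M}
m=M\big(z,r_\alpha(z),r'_\alpha(z)\big)\mod z^{\nu-1}.
\end{equation}
There are no others. If a solution is divisible by $z^j$, then by (\ref{meq}) its coefficient at $z^j$ is a function $M_j$ of $r_\alpha(0)$ and $r'_\alpha(0)$ alone. We subtract $z^jM_j(r_\alpha(z),r'_\alpha(z))$ and continue by induction.

\subsubsection{Contact transformations}

The transformations preserving a Toeplitz block are known to depend on functions of two variables; see \cite{XF,BKM} and references therein. We construct the ones we need from contact transformations $(z,q,p)\mapsto(\tilde z,\tilde q,\tilde p)$,
$$
d\tilde q-\tilde p\,d\tilde z=\rho\,(dq-p\,dz),
$$
for which $\tilde z/z$ is analytic and nonzero. Such a map sends the curve $(z,r_\alpha(z),r'_\alpha(z))$ to a curve $(\tilde z,\tilde q(\tilde z),\tilde q'(\tilde z))$. Let $\tilde r_\alpha$ be the Taylor polynomial of $\tilde q(\tilde z)$ of degree less than $\nu$, and leave the other $r_\beta$ unchanged.

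Along the curve, $\rho$ is an invertible element of $A_\alpha$, and $\tilde z=\zeta(z)$ defines an automorphism $\sigma:f(z)\mapsto f(\zeta(z))$ of $A_\alpha$. Extend both by the identity to the other blocks. The value of $dq-p\,dz$ on a variation of the curve is the variation of $q$ at fixed $z$, and likewise for the image curve. Hence the Jacobian of $r\mapsto\tilde r$ is $\sigma^{-1}\rho$. It is invertible and normalises $A$, so the new system again has form (\ref{J}), with $\lambda=\sigma(\tilde\lambda)$.

Differentiating the last relation gives
$$
d\lambda=\sigma\,d\tilde\lambda\,\sigma^{-1}\rho+Y,\qquad Y(a)=\tilde\lambda'_\alpha(\zeta)\,(\tilde z_qa_\alpha+\tilde z_pa'_\alpha)\,e_\alpha .
$$
As $\tilde z_q$ and $\tilde z_p$ are divisible by $z$, the operator $Y$ preserves each $z^jA_\alpha$, and $\tr(cY)=0$ for nilpotent $c\in A$. Formula (\ref{tr}) and the invariance of the residue yield
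\begin{equation}\label{law}
m(z)=\rho\,(z/\zeta)^\nu\,\tilde m(\zeta)\mod z^{\nu-1},
\end{equation}
while the $m_\beta$ with $\beta\ne\alpha$ do not change.

Suppose that $m$ equals $z^l$ times an invertible series, with $0\le l\le\nu-2$. We can then take $M=z^l\hat M$ in (\ref{M}), with $\hat M\ne0$. Put $k=\nu-l$ and
$$
\vartheta=z^{-k}\hat M\,(dq-p\,dz).
$$
The 2-form $z^{k+1}d\vartheta=-k\hat M\,dz\wedge dq+O(z)$ is analytic and nonzero. Its kernel is a line field, spanned by $\partial/\partial p$ at the points of $z=0$. Let $\tilde z$ be the first integral of this field which equals $z$ on the plane $p=\mathrm{const}$ through the base point. Then $\tilde z/z$ is analytic and nonzero.

The level surfaces of $\tilde z$ are tangent to the kernel. Therefore the analytic form $\tilde z^k\vartheta$ is closed on each of them (on $\tilde z=0$ by continuity). The Poincar\'e lemma with a parameter gives $\tilde z^k\vartheta=d\tilde q-\tilde p\,d\tilde z$. Since this is a contact form, $(\tilde z,\tilde q,\tilde p)$ are coordinates. Here $\rho=(\tilde z/z)^k\hat M$, so (\ref{law}) gives $\tilde m=\tilde z^l$. We have proved:

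\medskip
\noindent{\bf Proposition 1.} {\it If a regular system is integrable and $m_\alpha$ is $z^l$ times an invertible series, then a change of the variables $R^\alpha$ preserving form (\ref{J}) makes $m_\alpha=z^l$ and leaves the other $m_\beta$ unchanged. In particular, a nondegenerate integrable system has coordinates in which all $m_\alpha=1$.}

\subsection{From the mKP hierarchy to commuting flows}\label{sec:suff}

Equations (\ref{mKP}) say that $\one$ and the columns of the wave function
$$
\Psi=Ke^\xi=(K_0+K_1u+\dots)e^\xi,\qquad \xi=\mathrm{diag}(\xi_\alpha),\qquad \xi_\alpha=\sum_kR^{\alpha k}u^{-k},
$$
satisfy (\ref{Lax}). By (\ref{Lax}), every scalar linear differential expression in an eigenfunction reduces to $S\psi$, where $S$ is a row of differential operators in $\partial$. Denote by $\langle S\rangle$ the part of $u^{-1}(S\Psi)e^{-\xi}$ containing negative powers of $u$. If the leading term of $S$ is $S_j\partial^j$, that of $\langle S\rangle$ is $S_jK_0u^{-j-1}$. This gives the usual uniqueness property of wave functions:
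\begin{equation}\label{uniq}
\langle S\rangle=0\quad\Longrightarrow\quad S=0 .
\end{equation}
Below, $1/(u-z)$ is expanded in powers of $z$. For a power series $F(u)$, the negative part of $F(u)/(u-z)$ is $F(z)/(u-z)$.

Define $S_\alpha(z)$ by $S_\alpha(z)\psi=\psi_\alpha(R+[z]_\alpha)$. The shift multiplies $e^{\xi_\alpha}$ by $u/(u-z)$. Since $K_0$ is diagonal,
\begin{equation}\label{pole}
\langle S_\alpha(z)\rangle=\frac{\kappa_\alpha(z)}{u-z}\,\mathbf e_\alpha,\qquad \kappa_\alpha(0)=(K_0)_{\alpha\alpha}\ne0,
\end{equation}
where $\kappa_\alpha$ is a power series and $\mathbf e_\alpha$ is the $\alpha$-th unit row. Next, $D_\beta(w)\xi=E_\beta/(u-w)$. The negative part associated with $D_\beta(w)(S_\alpha(z)\psi)$ is therefore
\begin{equation}\label{pole2}
\frac{D_\beta(w)\kappa_\alpha(z)}{u-z}\,\mathbf e_\alpha+\frac{F_{\alpha\beta}(z,w)}{u-w}\,\mathbf e_\beta
+\delta_{\alpha\beta}\frac{\kappa_\alpha(z)}{w-z}\left(\frac1{u-w}-\frac1{u-z}\right)\mathbf e_\alpha
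\end{equation}
for some power series $F_{\alpha\beta}$. Put $\mu_\alpha(z)=S_\alpha(z)\psi$. By (\ref{uniq}), applied after multiplication by $w-z$ if $\alpha=\beta$, the expression $D_\beta(w)\mu_\alpha(z)$ is a combination of $\mu_\alpha(z)$ and $\mu_\beta(w)$ with coefficients independent of $\psi$. The choice $\psi=\one$ shows that the two coefficients are opposite:
\begin{equation}\label{Darb}
D_\beta(w)\mu_\alpha(z)=C_{\alpha\beta}(z,w)\big(\mu_\beta(w)-\mu_\alpha(z)\big).
\end{equation}
Here $C_{\alpha\beta}$ is a power series for $\alpha\ne\beta$, and $(w-z)C_{\alpha\alpha}$ is a power series equal to $1$ at $w=z$. Identities of this kind express the known relation between KP hierarchies and the Darboux system; compare \cite{BK,Nij}.

By (\ref{Darb}), any two eigenfunctions give solutions of (\ref{comm2}), hence commuting flows. Setting $\beta=\alpha$ and $w=z$ gives $m_\alpha=1$, so a regular system (\ref{main}) is nondegenerate. Its operators $L_a$ annihilate the formal flows obtained from the columns of $\Psi$, and hence so do the matrices $G_{ab}$. The $n$ rows obtained from (\ref{pole}) as coefficients at $z^i$, $i<n_\alpha$, have leading terms $\kappa_\alpha(0)u^{-i-1}\mathbf e_\alpha$ and are linearly independent. Thus $G_{ab}=0$, and the system is integrable.

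\medskip
\noindent{\bf Remark 1.} Let $N=1$, with low indices denoting derivatives. The coefficient of $1/(u-z)$ in (\ref{pole2}) at $z=0$ gives $wC(0,w)=1+wD(w)\log H$, where $H=1/K_0$. Then (\ref{Darb}) becomes
$$
\lambda^k+(\log H)_1\lambda^{k-1}+\dots+(\log H)_{k-1}\lambda^1=\psi_k,
$$
which is the recurrence stated in \cite[Remark 3]{XF}.

\subsection{From commuting flows to the mKP hierarchy}

Now let (\ref{J}) be regular, integrable and nondegenerate. By Proposition 1 we may assume that all $m_\alpha=1$. We construct in turn the Lax equations and the wave function.

\subsubsection{Lax equations}\label{sec:lax}

Multiplication by $a_\alpha(z)$ modulo $z^{n_\alpha}-\epsilon$, performed in every block, is an operator of the form $a+\epsilon\Gamma^0_a$. These operators commute, so $\Gamma^0$ is a constant cocycle. For $n_\alpha\ge2$, the operator $\Gamma^0_{ze_\alpha}$ sends $z^{n_\alpha-1}e_\alpha$ to $e_\alpha$ and annihilates the other monomials. Hence $\Gamma^0$ satisfies (\ref{tau}) with $m=1$, as does $\Gamma$.

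Fix a constant generator $Z$. The operator $\Gamma_Z-\Gamma^0_Z$ is trace-orthogonal to all nilpotent elements of $A$. After subtracting a combination of the $e_\alpha$, it is orthogonal to the whole centraliser $A$ of $Z$, and so equals $[X,Z]$ for some $X(R)$. By (\ref{coc}), the operator $\Gamma_a-\Gamma^0_a-[X,a]$ commutes with $Z$. Therefore
\begin{equation}\label{split}
\Gamma_a=\Gamma^0_a+[X,a]+h_a,\qquad h_a\in A .
\end{equation}

Let $\mu$ solve (\ref{L}) and put $\psi_\alpha=\mu^0_\alpha$. We have $\partial=\partial_s$, where $s=\sum z^{n_\alpha-1}e_\alpha$, and the equation $L_s\mu=0$ is
$$
\partial\mu=s\big(\partial_e\mu-X(\mu)\big)+\Gamma^0_s(\mu)+X(s\mu)+h_s\mu .
$$
The element $s\mu$ involves only $\psi$, and $\Gamma^0_s(\mu)$ has components $(\mu_\alpha(z)-\psi_\alpha)/z$. For $i\le n_\alpha-2$, the coefficient at $z^ie_\alpha$ thus expresses $\mu^{i+1}_\alpha$ through $\partial\mu^i_\alpha$, $\mu^0_\alpha,\dots,\mu^i_\alpha$ and $\psi$. For $i=n_\alpha-1$ it expresses $\partial_e\psi_\alpha$ through $\mu$ and $\partial\mu$. The constant terms of $L_a\mu=0$ then give all first derivatives of $\psi$. So (\ref{L}) implies
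\begin{equation}\label{SB}
\mu_\alpha(z)=\tilde S_\alpha(z)\psi,\qquad \partial_{\alpha k}\psi=\tilde B_{\alpha k}\psi,\qquad k\le n_\alpha,
\end{equation}
with differential operators $\tilde S_\alpha$, $\tilde B_{\alpha k}$ in $\partial$ which do not depend on $\mu$. The solution $\mu=e$ shows that $\tilde S_\alpha\one=1$ and $\tilde B_{\alpha k}\one=0$.

\subsubsection{Formal solutions}

We use the classical splitting argument \cite{Wasow,DS} with operator coefficients. In the operators of this subsection, all series and $O$-terms have coefficients which are matrix differential operators in $\partial_e$.

\medskip
\noindent{\bf Lemma.} {\it Let $\mathcal L=\partial_b+\epsilon^{-1}\Lambda+O(1)$, where $\Lambda$ is a constant matrix with two diagonal blocks having disjoint spectra. If the off-diagonal blocks of $\mathcal L$ are $O(\epsilon^j)$, $j\ge0$, then conjugation by some $1+O(\epsilon^{j+1})$ makes $\mathcal L$ block diagonal. The same conjugation makes block diagonal every operator $\partial_a+(\text{Laurent series in }\epsilon)$ commuting with $\mathcal L$.}

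\medskip
\noindent{\it Proof.} The map $\mathrm{ad}\,\Lambda$ is invertible on off-diagonal matrices. Conjugation by $1+\epsilon^{i+1}Y$ adds $[\Lambda,Y]$ to the coefficient at $\epsilon^i$ and preserves the lower coefficients. The off-diagonal terms can thus be removed one at a time. After that, the off-diagonal part of a commuting operator itself commutes with $\mathcal L$. Its lowest coefficient commutes with $\Lambda$, and so vanishes. $\square$
\medskip

Fix $\gamma$ and put $\nu=n_\gamma$, $\epsilon=u^\nu$. With the higher times equal to zero, $\xi_\gamma=r_\gamma(u)/\epsilon$. The substitution $\mu=\chi e^{\xi_\gamma}$ turns (\ref{L}) into
\begin{equation}\label{chi}
\big(L_a+\epsilon^{-1}(a_\gamma(u)-a)\big)\chi=0 ,
\end{equation}
and these operators still commute. By (\ref{split}), conjugation by $1+\epsilon X$ brings them to the form
\begin{equation}\label{conj}
\partial_a+\epsilon^{-1}a_\gamma(u)-\epsilon^{-1}(a+\epsilon\Gamma^0_a)-a\partial_e-h_a+O(\epsilon).
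\end{equation}
The constant scalar $\epsilon^{-1}a_\gamma(u)$ plays no role in conjugations. If $N>1$, we apply the Lemma with $b=e_\gamma$ and $j=1$. A conjugation by $1+O(\epsilon^2)$ preserves form (\ref{conj}) and separates $A_\gamma$ from the other blocks.

In $A_\gamma$ we pass to the basis $(z/u)^i$, $0\le i<\nu$. Multiplication by $z$ modulo $z^\nu-\epsilon$ becomes $u\Pi$, where $\Pi$ is the cyclic permutation matrix. An element $c\in A_\gamma$ becomes $c(0)+O(u)$, and $O(\epsilon)$ becomes $O(u)$. Equation (\ref{chi}) is trivial for $a=e$, so we may restrict $a$ to the hyperplane $a_\gamma(0)=0$. Our operators are now
$$
\mathcal L_a=\partial_a+\epsilon^{-1}\big(a_\gamma(u)-a_\gamma(u\Pi)\big)-\eta_a+O(u),
$$
with scalar functions $\eta_a$. The vector $v=(1,\dots,1)^T$ is fixed by $\Pi$. Viewing it as the map $f\mapsto fv$, we have
\begin{equation}\label{v}
\mathcal L_a\circ v=v\circ(\partial_a-\eta_a)+O(u).
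\end{equation}

If $\nu>1$, the operator with $a=z^{\nu-1}e_\gamma$ has polar part $u^{-1}(1-\Pi^{-1})$, for which zero is a simple eigenvalue with eigenvector $v$. The Lemma, with parameter $u$, gives $T=1+O(u)$ such that every $T^{-1}\mathcal L_aT$ splits off a scalar operator $\ell_a$ along $v$. If $\nu=1$, take $T=1$. Let $\pi$ be the $v$-component of $T^{-1}$. Then $\ell_a\pi=\pi\mathcal L_a$ and $\pi\circ v=1+O(u)$, so (\ref{v}) implies
$$
\ell_a=\partial_a-\eta_a+O(u).
$$

The $\ell_a$ commute, and we can solve $\ell_af=0$ by quadratures. At order zero $\partial_a\eta_b=\partial_b\eta_a$, so there is a nonvanishing $f_0$ with $\partial_af_0=\eta_af_0$. If $\ell_af=u^jf_0g_a+O(u^{j+1})$, commutativity gives $\partial_ag_b=\partial_bg_a$. Then $g_a=\partial_ag$, and replacing $f$ by $f-u^jf_0g$ removes this error. We obtain a solution $f=f_0+O(u)$, all of whose coefficients are defined on one neighbourhood.

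The vector $T(fv)$ equals $\sum_i(f_0+O(u))(z/u)^i$, and is $O(u^{1-\nu})$ in the monomial basis. The earlier conjugations were $1+O(\epsilon)$, so undoing them changes it by $O(u)$. This yields a solution $\chi=O(u^{1-\nu})$ of (\ref{chi}) such that
\begin{equation}\label{est}
\chi^0_\gamma=f_0+O(u),\qquad \chi_\alpha=O(u)\ \ (\alpha\ne\gamma),\qquad (u-z)\chi_\gamma=O(u).
\end{equation}
The last estimate is clear for $\nu=1$. For $\nu>1$ it follows from (\ref{chi}) with $a=ze_\gamma$, which gives $(u-z)\chi_\gamma=-\epsilon(L_a\chi)_\gamma$.

\subsubsection{The wave function}

Let $\chi^{(\gamma)}$ be the solution just constructed, and set $\Psi_{\alpha\gamma}=(\chi^{(\gamma)})^0_\alpha\,e^{\xi_\gamma}$. By (\ref{est}), $\Psi=Ke^\xi$ with $K_0$ diagonal and invertible. By (\ref{SB}), equations (\ref{mKP}) hold for $k\le n_\alpha$ with $B_{\alpha k}=\tilde B_{\alpha k}$, and every commuting flow gives a solution $\psi$ of (\ref{Lax}) for these $k$. The Sato equations together with their linear problems form commuting evolutionary flows, with $\partial$ as the spatial derivative \cite{DJKM,KL}. Hence $K$ and $\psi$ extend uniquely, as formal series in the remaining times, to solutions of the whole hierarchy.

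It remains to identify $\tilde S_\alpha$. By (\ref{SB}), the $\gamma$-th entry of $\tilde S_\alpha(z)\Psi$ is $\chi^{(\gamma)}_\alpha e^{\xi_\gamma}$. Estimates (\ref{est}) therefore give
$$
\langle\tilde S_\alpha(z)\rangle=\frac{\tilde\kappa_\alpha(z)}{u-z}\,\mathbf e_\alpha\mod z^{n_\alpha}
$$
for some $\tilde\kappa_\alpha$. By (\ref{uniq}) and (\ref{pole}), $\tilde S_\alpha=(\tilde\kappa_\alpha/\kappa_\alpha)S_\alpha$ modulo $z^{n_\alpha}$. Both operators send $\one$ to $1$, so they coincide. Thus system (\ref{J}) and all its commuting flows have form (\ref{main}).

The last conclusion holds for any $K$ representing the system by (\ref{main}). Indeed, by section \ref{sec:suff}, the columns of its wave function give solutions of (\ref{L}), hence of (\ref{SB}). Then (\ref{uniq}) forces $\tilde B_{\alpha k}=B_{\alpha k}$ and $\tilde S_\alpha=S_\alpha$ modulo $z^{n_\alpha}$. This proves the first two assertions of Theorem 1.

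\medskip
\noindent{\bf Example.} Take $(n_1,n_2)=(2,1)$. Rename $R^{11},R^{12},R^{21}$ as $R^1,R^2,R^3$, and let low indices denote derivatives. The linear problem of the two-component KP hierarchy in these times is
$$
\Phi^1_2=\Phi^1_{11}+g\Phi^1,\quad \Phi^1_3=q\Phi^2,\quad \Phi^2_1=p\Phi^1,\quad \Phi^2_2=p\Phi^1_1-p_1\Phi^1 .
$$
Its compatibility conditions form the $(2+1)$-dimensional long wave--short wave system
$$
q_2=q_{11}+gq,\qquad p_2=-p_{11}-gp,\qquad g_3=-2(pq)_1 .
$$
Every nondegenerate integrable system of this Jordan type is therefore equivalent to
$$
\begin{pmatrix}R^1\\R^2\\R^3\end{pmatrix}_t=
\begin{pmatrix}\psi&\psi_1&0\\0&\psi&0\\0&0&\varphi\end{pmatrix}
\begin{pmatrix}R^1\\R^2\\R^3\end{pmatrix}_x,\qquad \psi=\frac{\Phi^1}{H^1},\quad \varphi=\frac{\Phi^2}{H^2},
$$
where $\Phi$ and $H$ are two solutions of the linear problem.

\subsection{Conservation laws}

We now prove the last assertion of Theorem 1. For a function $\phi$ and a solution $\mu$ of (\ref{L}), define the 1-form $\omega_\mu(a)=d\phi(a\mu)$. Then $\phi$ is a conserved density exactly when $\omega_\lambda$ is closed. From (\ref{coc}) and (\ref{L}),
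$$
d\omega_\mu(a,b)=Q(a,b\mu)-Q(a\mu,b),\qquad Q(a,b)=\partial_a\partial_b\phi+d\phi(\Gamma_a(b)).
$$
If the generator $\lambda$ is self-adjoint with respect to the symmetric form $Q$, so is every element of $A$. Hence for a conserved density all the forms $\omega_\mu$ are closed.

Write $\omega_\mu(a)=\Theta_a\psi$, where $\Theta_a$ is a row of differential operators, and write the Lax equations as $\partial_a\psi=B_a\psi$. We have $\omega_\mu(s)=\theta\psi$, where $\theta=(\partial_{11}\phi,\dots,\partial_{N1}\phi)$. Closedness gives $\partial_a(\theta\Psi)=\partial(\Theta_a\Psi)$, so by (\ref{uniq})
\begin{equation}\label{adj}
\partial_a\theta+\theta B_a=\partial\circ\Theta_a .
\end{equation}
The existence of operators $\Theta_a$ satisfying (\ref{adj}) is equivalent to the adjoint Lax equations $\partial_a\theta^T=-B_a^*\theta^T$. If $\theta=0$, then $\Theta_a=0$ and $\partial_a\phi=\Theta_a\one=0$. So $\theta$ determines $\phi$ up to a constant.

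Conversely, let $\theta$ solve the adjoint equations, and define $\Theta_a$ by (\ref{adj}). Put
$$
\Omega=\partial^{-1}\theta Ke^\xi=u\,\hat\theta(u)e^\xi,
$$
where $\hat\theta(u)=\theta K_0+O(u)$. Since $\partial$ is injective on series of this type, $\Theta_a\Psi=\partial_a\Omega$. By (\ref{uniq}), the 1-form $a\mapsto\Theta_a\psi$ is then closed for every eigenfunction. Moreover, modulo $z^{n_\alpha}$,
$$
\Big\langle\sum_kz^{k-1}\Theta_{\alpha k}\Big\rangle=\frac{\hat\theta_\alpha(z)}{u-z}\,\mathbf e_\alpha,\qquad\text{so that}\qquad
\sum_kz^{k-1}\Theta_{\alpha k}=\frac{\hat\theta_\alpha(z)}{\kappa_\alpha(z)}S_\alpha(z).
$$
Let $\phi$ and $g$ be potentials of the closed forms attached to $\one$ and to the eigenfunction in (\ref{main}). Then $D_\alpha(z)\phi=\hat\theta_\alpha(z)/\kappa_\alpha(z)$ and $D_\alpha(z)g=\lambda_\alpha(z)D_\alpha(z)\phi$ modulo $z^{n_\alpha}$. The first relation gives $\partial_{\alpha1}\phi=\theta_\alpha$, and the second is the conservation law $\phi_t=g_x$. This completes the proof of Theorem 1.

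\subsection{Generalised hodograph method}

A commuting flow $\mu$ defines solutions of (\ref{J}) implicitly by $\mu=xe+t\lambda$ \cite{XF,LPG2}. Let $\varphi$ and $\psi$ be the eigenfunctions corresponding to $\mu$ and $\lambda$. The hodograph relations say that $S_\alpha(z)f=O(z^{n_\alpha})$ for the eigenfunction $f=\varphi-t\psi-x\one$. By (\ref{Darb}) with $\beta=\alpha$ and $w=0$, the derivative $\partial^j_{\alpha1}f_\alpha$ equals the coefficient of $S_\alpha(z)f$ at $z^j$ plus a combination of the lower coefficients. The relations are thus equivalent to
$$
\partial_{\alpha1}^j(\varphi_\alpha-t\psi_\alpha-x)=0,\qquad 0\le j<n_\alpha,\quad \alpha=1,\dots,N.
$$
In other words, $R(x,t)$ is a point where each $f_\alpha$ has a zero of order at least $n_\alpha$ in the variable $R^{\alpha1}$.

\section{Linearly degenerate blocks and confluence}\label{sec:deg}

No nondegeneracy is assumed in this section, and $n\ge2$. Choose distinct constants $y_\alpha$ and present the algebra as
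$$
A=\K[Z]/(\Delta),\qquad \Delta(Z)=\prod_\alpha(Z-y_\alpha)^{n_\alpha}.
$$
Write $r=r_0+r_1Z+\dots+r_{n-1}Z^{n-1}$ and translate the base point to $r=0$. An index $j$ on $\partial$, $\Gamma$, $L$ or $G$ now stands for $a=Z^j$. Apart from (\ref{comm2}), the arguments of section \ref{sec:comm} apply to any monic polynomial $\Delta$ of degree $n$.

\subsection{The Cauchy problem for the integrability conditions}

By (\ref{ZU}), a cocycle is determined by the operator $U=\Gamma_1$, which is subject only to $U(e)=0$. Each $\Gamma_j$ is a linear function of $U$, with coefficients polynomial in those of $\Delta$. By (\ref{G}), the equation $G_{1k}=0$ is
\begin{equation}\label{CK}
\partial_kU=Z^k\partial_0U+(\partial_1-Z\partial_0)\Gamma_k-[U,\Gamma_k],\qquad 2\le k\le n-1 .
\end{equation}
Its right-hand side annihilates $e$. So it is a Cauchy--Kovalevskaya system for the $n(n-1)$ free entries of $U$.

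Prescribe $U$ on the $(r_0,r_1)$-plane. Suppose that it has been extended to the variables $r_0,\dots,r_{k-1}$ with $G_{1j}=0$ for $j<k$, and extend it to $r_k$ by (\ref{CK}). Since $[L_1,L_k]=0$, the Jacobi identity gives
\begin{equation}\label{Jac}
[L_k,G_{1j}]=[L_1,G_{kj}].
\end{equation}
The coefficient at $\partial_0$ is $[G_{kj},Z]=[G_{1j},Z^k]$. Together with $G_{kj}(e)=0$, this is a system of form (\ref{ZU}). It expresses $G_{kj}$ linearly through $G_{1j}$, with constant coefficients. The rest of (\ref{Jac}) is then a linear homogeneous Cauchy--Kovalevskaya system for $G_{1j}$, with zero data at $r_k=0$. Hence $G_{1j}=0$ for all $j\le k$.

At the end of the induction all the $G_{1j}$ vanish, and the same algebraic relation gives $G_{kj}=0$. Solving (\ref{L}) with $\lambda(0)=Z$ produces a regular system whose cocycle is $\Gamma$. The Cauchy--Kovalevskaya theorem allows analytic parameters, so we have proved:

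\medskip
\noindent{\bf Proposition 2.} {\it In fixed coordinates, germs of integrable hierarchies of a given regular Jordan type are in bijection with analytic germs $U(r_0,r_1)$ satisfying $U(e)=0$. They therefore depend on $n(n-1)$ arbitrary functions of two variables. The cocycle depends analytically on any parameters entering $U(r_0,r_1)$ and $\Delta$ analytically.}

\subsection{Deformations}

We can now prove Theorem 2. Given a regular integrable system, take the restriction $U$ of its operator $\Gamma_1$ to the $(r_0,r_1)$-plane, and the restriction of $\lambda$ to the $r_0$-axis. We deform $U$ or $\Delta$ analytically in $\delta$, recover the cocycle by Proposition 2, and solve (\ref{L}) with the same data on the $r_0$-axis. This gives an analytic family $\lambda_\delta$, which equals $\lambda$ at $\delta=0$ by uniqueness. Being a generator is an open condition, so the systems $r_t=\lambda_\delta r_x$ are regular and integrable for small $\delta$. Any commuting flow extends in the same way.

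For (i), keep $\Delta$ and replace $U$ by $U+\delta\Gamma^0_Z$, with $\Gamma^0$ as in section \ref{sec:lax}. By (\ref{tau}), this adds $\delta$ to every $m_\alpha$ at the base point. All the $m_\alpha$ are then invertible there for small $\delta\ne0$.

For (ii), keep $U$ and replace $\Delta$ by
$$
\Delta_\delta(Z)=\prod_{\alpha=1}^N\prod_{k=1}^{n_\alpha}(Z-y_\alpha-k\delta).
$$
For small $\delta\ne0$ the roots are distinct. The values of the polynomial $r(Z)$ at these roots are Riemann invariants, and the values of $\lambda_\delta(Z)$ are the characteristic speeds. The speeds are distinct because $\lambda_\delta$ is a generator. The linear system for commuting flows is compatible, which is the semi-Hamiltonian property \cite{Tsarev}. Theorem 2 is proved.

\end{document}
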